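\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pw}{p_{\mathcal W}}
\newcommand{\pb}{p_{\mathcal B}}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Sharp Steady-State Bounds for Load Balancing Algorithms in the Sub-Halfin-Whitt Regime and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ exponential servers with separate queues, each holding at most $b$ jobs. For load $\lambda=1-N^{-\alpha}$ with $0<\alpha<0.5$ and $b=o(\sqrt{\log N})$, Liu and Ying bounded the expected excess of the average queue length over a threshold by $29b/(\sqrt N\log N)$, for a class of load balancing algorithms. We determine the worst case over this class. It is $e^{-\Theta(\log^2N)}$, with an explicit constant, when $b\le(1-\eta)\log N$, and their bound fails when $b\ge(1+\eta)\log N$. For join-the-shortest-queue (JSQ), idle-one-first (I1F), join-the-idle-queue (JIQ) and power-of-$d$-choices (Po$d$) with $d\ge N^\alpha\log N$, we obtain the optimal exponent for every $b\le\infty$. Under the first three, the waiting probability is asymptotic to the Erlang-B formula. For Po$d$ we also remove the restrictions on $d$ and on the load. With infinite buffers, the mean-field fixed point is accurate if and only if $N(1-\lambda)\to\infty$, and the waiting probability vanishes if and only if, in addition, $d(1-\lambda)\to\infty$.
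\end{abstract}

\section{Introduction}

We consider $N$ identical servers fed by a Poisson stream of rate $\lambda N$. Service times are exponential with mean one. Each job is assigned to a server on arrival, and it is discarded if that server already holds $b$ jobs. Let $S_i$ be the steady-state fraction of servers with at least $i$ jobs, and put
\[
\cE=E\Big[\Big(\sum_{i=1}^bS_i-\lambda-\delta\Big)^+\Big],\qquad \delta=\frac{k\log N}{\sqrt N},\qquad k=1+\frac1{2(b-1)} .
\]
Liu and Ying \cite{LY20} proved that
\begin{equation}\label{eq:LY}
\cE\le \frac{29b}{\sqrt N\log N}
\end{equation}
when $\lambda=1-N^{-\alpha}$, $0<\alpha<0.5$ and $b=o(\sqrt{\log N})$. Their theorem covers every algorithm that finds an idle server with probability at least $1-1/\sqrt N$ whenever $S_1\le\lambda+\delta$. Examples are JSQ, I1F \cite{GW19}, JIQ \cite{Lu11}, and Po$d$ \cite{Mit01,VDK96} with $d=N^\alpha\log N$. This paper finds the true size of $\cE$ and determines which of the restrictions on $b$, $d$ and $\lambda$ are needed.

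\subsection{Related Work and Our Contributions}

The proof of \eqref{eq:LY} combines Stein's method with state space collapse. The same approach later gave moment bounds of every fixed order, for $0.5\le\alpha<1$ in \cite{LY22} and for heterogeneous servers in \cite{LY25}. It was extended to Coxian-2 service times in \cite{LGY22}, which leaves open whether the finite-buffer assumption is necessary. With infinite buffers, stationary limits for JSQ are known at $\alpha=0.5$ \cite{Bra20} and for $0.5<\alpha<1$ \cite{ZBM}. You \cite{You26} extended these limits to a class containing JIQ and I1F, and also treated $\alpha=1$. That work does not cover $\alpha<0.5$, and it requires exact priority to idle servers, which excludes Po$d$.

For Po$d$, zero waiting was proved under $d(1-\lambda)\to\infty$ for $\alpha<1/6$ \cite{LY18}, and under $d\ge N^\alpha\log^2N$ for $0.5\le\alpha<1$ \cite{LY22}, in both cases with finite buffers. For $d=2$, Ying \cite{Ying17} justified the mean-field approximation when $\alpha<1/5$. The numerical work of Gast \cite{Gast17} suggests an error of order $1/(N(1-\lambda))$. Detailed high-probability descriptions of the queues are available for certain growing $d$ \cite{BL12,BFL18,VCM}. The case $d\le\log^3N$ is listed as open in \cite{VCM}, even for $\alpha<0.5$. For fixed $d$ and $\alpha=1$, Kalimulina \cite{Kal26} showed that the limiting queue-length profile is random.

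Our contributions are as follows.
\begin{itemize}
\item Theorem \ref{thm:main} replaces \eqref{eq:LY} by matching upper and lower bounds. For the whole class the critical buffer size is $\log N$. For the four algorithms above, no condition on $b$ is needed.
\item Theorem \ref{thm:wait} gives the optimal bound on the waiting probability for the whole class and every $b\le\infty$. For JSQ, I1F and JIQ it gives exact asymptotics of the waiting probability and the mean waiting time. These are $\exp\{-(\frac12+o(1))N^{1-2\alpha}\}$, while the bounds in \cite{LY20} are polynomial in $N$.
\item Theorem \ref{thm:pod} and Corollary \ref{cor:zero} treat Po$d$ for all $d\ge2$ and all loads. They give necessary and sufficient conditions for mean-field accuracy and for zero waiting.
\end{itemize}

Several ingredients come from earlier work. Tracking the total number of jobs together with the number of waiting jobs is suggested by the Lyapunov function of \cite{LY20}. Exponential test functions were used for JSQ in heavier traffic in \cite{JHM}. Our analysis of Po$d$ uses Harris's correlation inequality \cite{Har77} and a coupling in the style of Turner \cite{Tur98}. The weights $d^{-i}$ of Section \ref{sec:pod} also appear in \cite{Kal26}, where the error in the mean-field recursion is bounded by an entropy argument with a loss of $\log^2N$.

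\section{Model and Main Results}

Let $2\le b\le\infty$, where $b$ may depend on $N$, and set $k=1$ if $b=\infty$. The state is $s=(s_1,s_2,\dots)$, with $s_0=1$. An algorithm is described by the probabilities $A_i(s)$ that an arrival in state $s$ is sent to a server with at least $i$ jobs. Thus $A_0=1$ and $A_b$ is the discarding probability, with $A_\infty=0$. The empty state can be reached from every state, so there is at most one stationary distribution. When $b=\infty$ we consider only algorithms for which it exists. We write $S$ for the stationary state, $\pw=E[A_1(S)]$ for the waiting probability, and $\pb=E[A_b(S)]$.

The four standard algorithms are given by the following formulas. They are stable for $b=\infty$ by Lemma \ref{lem:compare}.
\begin{itemize}
\item {\bf JSQ}: $A_i=\I\{s_i=1\}$.
\item {\bf I1F}: $A_1=\I\{s_1=1\}$, and $A_i=s_i\I\{s_2=1\}$ for $i\ge2$.
\item {\bf JIQ}: $A_i=s_i\I\{s_1=1\}$.
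\item {\bf Po$d$}: $A_i=s_i^d$. This is sampling with replacement, and we allow any real $d\ge1$.
\end{itemize}
An algorithm is \emph{idle-first} if $A_1=\I\{s_1=1\}$. Let $\Pi$ be the class of \cite{LY20}, defined by
\[
A_1(s)\le 1/\sqrt N\quad\text{whenever } s_1\le\lambda+\delta .
\]
Let $\Pi'$ consist of the algorithms in $\Pi$ that also satisfy
\[
A_2(s)\le 1/(8N)\quad\text{whenever } s_1\le\lambda+\delta\text{ and } s_2\le1/2 .
\]
For $\lambda=1-N^{-\alpha}$, $\alpha<0.5$ and large $N$, the class $\Pi'$ contains all idle-first algorithms and Po$d$ with $d\ge N^\alpha\log N$. All limits below are as $N\to\infty$.

\begin{theorem}\label{thm:main}
Fix $0<\alpha<0.5$ and $\eta>0$, and let $\lambda=1-N^{-\alpha}$.
\begin{itemize}
\item[(a)] If $b\le(1-\eta)\log N$, then
\[
\sup_\Pi\cE=\exp\Big\{-\Big(\frac12+o(1)\Big)(k\log N-b)^2\Big\}.
\]
\item[(b)] If $(1+\eta)\log N\le b<\infty$, then
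\[
\sup_\Pi\cE=(1+o(1))\,\frac{b-\log N}{\sqrt N}.
\]
\item[(c)] For every $b\le\infty$,
\[
\sup_{\Pi'}\cE=\exp\Big\{-\Big(\frac12+o(1)\Big)k^2\log^2N\Big\}.
\]
The lower bound in (c) holds for each algorithm that discards a job only when all servers are full. In particular, it holds for every algorithm when $b=\infty$.
\end{itemize}
\end{theorem}

Part (b) shows that \eqref{eq:LY} is false for large buffers. Zero waiting nevertheless holds for every buffer size. Put $a=\lambda N$, and define the Erlang formulas
\[
B_n=\frac{a^n/n!}{\sum_{j\le n}a^j/j!},\qquad C_N=\frac{B_N}{1-\lambda(1-B_N)} .
\]

\begin{theorem}\label{thm:wait}
Fix $0<\alpha<0.5$, let $\lambda=1-N^{-\alpha}$, and let $b\le\infty$ be arbitrary.
\begin{itemize}
\item[(a)] We have $\sup_\Pi\pw=(1+o(1))/\sqrt N$.
\item[(b)] Every idle-first algorithm satisfies $B_N\le\pw\le C_N$; these two inequalities hold for all $N$ and all $\lambda<1$. Moreover,
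\[
\pw\sim B_N\sim\frac{(\lambda e^{1-\lambda})^N}{\sqrt{2\pi N}} .
\]
Under JSQ, I1F and JIQ, the mean waiting time of admitted jobs is also asymptotic to $B_N$.
\end{itemize}
\end{theorem}

The remaining results allow any load. Let $\mu=N(1-\lambda)$ be the spare capacity, and let $s_i^*=\lambda^{(d^i-1)/(d-1)}$ be the mean-field fixed point of Po$d$ \cite{Mit01,VDK96}.

\begin{theorem}\label{thm:pod}
Consider Po$d$ with $b=\infty$, $d\ge2$ and $0<\lambda<1$.
\begin{itemize}
\item[(a)] For all $N$ and $i\ge1$, we have $0\le E[S_i]-s_i^*\le40\,d^{i-1}/N$.
\item[(b)] If $\mu\ge3000$, then
\[
0\le E\Big[\sum_{i\ge1}S_i\Big]-\sum_{i\ge1}s_i^*\le\frac{274\log\mu}{\mu},
\qquad
E\Big[\sum_{i\ge1}|S_i-s_i^*|\Big]\le27\sqrt{\frac{\log\mu}{\mu}} .
\]
\item[(c)] We always have $E[\sum_{i\ge1}|S_i-s_i^*|]\ge\lambda^N/4$.
\end{itemize}
Hence, for arbitrary sequences $d=d_N\ge2$ and $\lambda=\lambda_N$, we have $E[\sum_i|S_i-s_i^*|]\to0$ if and only if $N(1-\lambda)\to\infty$.
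\end{theorem}

For $\lambda=1-N^{-\alpha}$, the error in the mean queue length is therefore $O(\log N/N^{1-\alpha})$, for every $\alpha<1$ and uniformly in $d\ge2$. By Lemma \ref{lem:compare}, the upper bound on $E[\sum_iS_i]$ also holds for finite buffers, for sampling without replacement, and for JSQ.

\begin{cor}\label{cor:zero}
Let $b=\infty$ and $1/2\le\lambda<1$. Under Po$d$ with $d\ge1$,
\[
\max\Big\{\lambda^d,\ \frac1{2\mu+1}-(1-\lambda)\Big\}\le\pw\le e^{-d(1-\lambda)/2}+\frac4\mu .
\]
Hence $\pw\to0$ if and only if $d(1-\lambda)\to\infty$ and $N(1-\lambda)\to\infty$. Under JSQ, I1F and JIQ, we have $\pw\le2/(\mu+1)$. Both upper bounds also hold for finite $b$.
\end{cor}

The limit theorem of \cite{You26} shows that $2/(\mu+1)$ is asymptotically exact when $1\ll\mu\ll\sqrt N$.

We now set up the proofs. Write
\[
Q_i=NS_i,\qquad T_j=\sum_{i\ge j}Q_i,\qquad T=T_1,\qquad W=T_2,\qquad \Phi_i=aA_i(S).
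\]
Thus $T=Q_1+W$ is the number of jobs and $W$ is the number of waiting jobs. For $j\le b$, the count $T_j$ increases at rate $\Phi_{j-1}-\Phi_b$ and decreases at rate $Q_j$. The count $Q_j$ increases at rate $\Phi_{j-1}-\Phi_j$ and decreases at rate $Q_j-Q_{j+1}$. Let $G$ be the generator, whose rates are bounded. We use two standard facts.

First, suppose a nonnegative integer-valued function $X$ of the state moves by steps $\pm1$, upward at rate $u$ and downward at rate $v$. Then $E[u;X=n]=E[v;X=n+1]$ for all $n$. So for every function $\phi\ge0$,
\begin{equation}\label{eq:cross}
E[u\,\phi(X+1)]=E[v\,\phi(X)] .
\end{equation}
Second, if $F\ge0$, $f\ge0$ and $GF\le-f+c$ for a constant $c$, then $E[f]\le c$. No integrability of $F$ is required \cite{GZ08}.

Theorem \ref{thm:main} rests on a Lyapunov function whose growth in $T$ matches the Poisson tail. Theorem \ref{thm:wait} uses \eqref{eq:cross}. Theorem \ref{thm:pod} uses exact covariance identities in which Harris's inequality gives every covariance a sign.

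\section{Proof of Theorem \ref{thm:main}}

\subsection{A Drift Bound}

Let $U$ be a function of the state that changes by at most one at each transition and does not increase at departures. Let $U^+$ be the sum, over transitions from the current state, of the rate times the increase of $U$. Define $U^-$ in the same way from the decreases.

\begin{lemma}\label{lem:drift}
Let $M\le N$, $m\ge0$, $0\le w_0\le w$ and $1<z\le y\le2$. Suppose that $0\le U\le W\le U+m$, and that
\begin{itemize}
\item[(i)] $yU^+-U^-/y\le-1/4$ whenever $Q_1<M$ and $U\ge w_0$;
\item[(ii)] $z^{M-az-m-2}\ge48N^2$.
\end{itemize}
Define
\[
r(n)=\min\Big\{z,\max\Big\{1,\frac{n-w-m-1}{a}\Big\}\Big\},\qquad g(n)=\prod_{i=0}^{n-1}r(i),
\]
and put $n_1=\lceil az+w+m+1\rceil$, $\Gamma=g(n_1)$ and $\tau=y^{w_0-w+1}\sup_{Q_1<M}U^+$. Then
\[
\tfrac12E[g(T)]+N\Gamma\,E[z^{U-w};U\ge w]\le N(1+8\Gamma\tau).
\]
\end{lemma}

\begin{proof}
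Since $1\le r\le z$, with $r(n)=z$ for $n\ge n_1$, we have
\begin{equation}\label{eq:gbounds}
\Gamma z^{n-n_1}\le g(n)\le\Gamma z^{(n-n_1)^+}\qquad(n\ge0).
\end{equation}
Let $u(x)=\min\{y^{x-w},z^{x-w}\}$. This function is increasing, equals $z^{x-w}$ for $x\ge w$, and satisfies $u(x+1)\le yu(x)$. Put $f(n)=\sum_{i=1}^ng(i)$ and $h(x)=\int_0^xu$.

We first show that
\begin{equation}\label{eq:Gf}
Gf(T)\le-g(T)+N+N\Gamma u(U)\I\{U\ge w\}.
\end{equation}
We have $Gf(T)\le(ar(T)-Q_1)g(T)$, which proves \eqref{eq:Gf} when $Q_1\ge ar(T)+1$. Suppose that $Q_1<ar(T)+1$. By (ii) we have $az+1\le N$, so $Gf(T)+g(T)\le Ng(T)$. If $r(T)=1$, then $g(T)=1$ and we are done. If $r(T)>1$, then $Q_1<T-w-m$, so $U>w$. Also $T<az+1+U+m\le n_1+U-w$. Hence $g(T)\le\Gamma u(U)$ by \eqref{eq:gbounds}, and \eqref{eq:Gf} follows.

Next, $Gh(U)\le(yU^+-U^-/y)u(U)$, because the jumps of $U$ are at most one. This is at most $2Nu(U)$ in every state. When $Q_1<M$, it is at most $-u(U)/4$ if $U\ge w_0$, and at most $\tau$ if $U<w_0$. Therefore
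\begin{equation}\label{eq:Gh}
Gh(U)\le-\tfrac14u(U)\I\{U\ge w\}+\tau+3Nu(U)\I\{Q_1\ge M\}.
\end{equation}

Finally, if $Q_1\ge M$, then $T\ge M+U$. So \eqref{eq:gbounds} and (ii) give
\[
g(T)\ge\Gamma z^{M-az-m-2}z^{U-w}\ge48N^2\Gamma u(U).
\]
Combining this with \eqref{eq:Gf} and \eqref{eq:Gh}, we obtain
\[
G\big[f(T)+8N\Gamma h(U)\big]\le-\tfrac12g(T)-N\Gamma u(U)\I\{U\ge w\}+N+8N\Gamma\tau .
\]
The lemma follows from the second standard fact.
\end{proof}

\subsection{Upper Bounds}

Let $N$ be large, and let $M$ be the least integer greater than $a+\delta N$. Then $M<N$, and $\Phi_1\le\sqrt N$ whenever $Q_1<M$. Take
\[
y=1+N^{-1/4},\qquad z=1+\frac{k\log N-7}{\sqrt N},\qquad w=w_0+\sqrt N .
\]
We use two choices of $(U,m,w_0)$.

\emph{For $\Pi$ with $b<\infty$,} take $U=W$, $m=0$ and $w_0=b(y^2\sqrt N+1)$. If $Q_1<M$ and $W\ge w_0$, then $U^+\le\sqrt N$ and $U^-=Q_2\ge W/b\ge y^2\sqrt N+1$. So (i) holds.

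\emph{For $\Pi'$ with any $b$,} take $m=\lceil4\sqrt N\rceil$, $w_0=1$ and
\[
U=T_3+\sum_{i=1}^{Q_2}\gamma_i,\qquad\gamma_i=\min\{1,2^{i-m}\}.
\]
Then $U\le W\le U+m$ and $U^+\le\Phi_1$. Suppose that $Q_1<M$ and $U\ge1$, and write $q=Q_2$. If $q\ge m$, then $U^-=q\ge4\sqrt N$, so (i) holds. If $q<m$, then $\sum_{i\le q}\gamma_i<1$, which forces $Q_3\ge1$. In that case $\gamma_q\le1/2$, and
\[
U^+\le\Phi_1\gamma_{q+1}+\Phi_2\le2\sqrt N\gamma_q+\tfrac18,\qquad
U^-=(q-Q_3)\gamma_q+Q_3\ge q\gamma_q+\tfrac12 .
\]
Thus
\[
yU^+-U^-/y\le\gamma_q\big(2y\sqrt N-q/y\big)+\frac y8-\frac1{2y}.
\]
The first term is negative if $q\ge3\sqrt N$, and is at most $3\sqrt N\,2^{-\sqrt N}$ otherwise. The other two terms sum to $-3/8+o(1)$. So (i) holds again.

For both choices, $M-az-m-2\ge3\sqrt N-3$ and $z^{3\sqrt N-3}=N^{3k+o(1)}$, which gives (ii). Also
\[
\Gamma\le z^{a(z-1)+2}=e^{O(\log^2N)},\qquad \tau\le\sqrt N\,y^{1-\sqrt N}=e^{-(1+o(1))N^{1/4}} .
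\]
Hence $\Gamma\tau\to0$, and Lemma \ref{lem:drift} gives $E[g(T)]\le4N$.

Fix $c>0$, let $c\log N\le x\le k\log N$, and put $t=a+w+m+x\sqrt N$. Uniformly in $i$, we have $\log r(i)\ge(1-o(1))(r(i)-1)$. Comparing the sum over $i$ with an integral gives
\[
\log g(\lfloor t\rfloor)\ge(1-o(1))\frac{\min\{x\sqrt N-3,\,a(z-1)\}^2}{2a}=\Big(\frac12-o(1)\Big)x^2 .
\]
For $n\ge\lfloor t\rfloor$ we have $r(n)\ge1+1/N$, so $g(n)\ge g(\lfloor t\rfloor)(n-t)/N$. Therefore
\begin{equation}\label{eq:tail}
\frac1NE\big[(T-a-w-m-x\sqrt N)^+\big]\le\frac{4N}{g(\lfloor t\rfloor)}\le e^{-(1/2-o(1))x^2}.
\end{equation}

Recall that $\cE=E[(T-a-\delta N)^+]/N$. For (a) and (c), apply \eqref{eq:tail} with $x=(\delta N-w-m)/\sqrt N$. This $x$ equals $k\log N-b-O(1)$ in (a), and $k\log N-O(1)$ in (c). For (b), take $x=c\log N$. Since $w=(1+o(1))b\sqrt N$ and $k\to1$, we get
\[
\cE\le\frac{(1+o(1))b-(1-c)\log N}{\sqrt N}.
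\]
Letting $c\downarrow0$ gives the upper bound in (b).

\subsection{Lower Bounds}

Let $t_0=\lceil a+\delta N\rceil+1\le N$, so that $\cE\ge P(T\ge t_0)/N$. If jobs are discarded only when all servers are full, then
\begin{equation}\label{eq:Tcross}
aP(T=n)=E[Q_1;T=n+1]\qquad(n<bN).
\end{equation}
Since $Q_1\le T$, the ratio $P(T=n)/P(X=n)$ is nondecreasing on $0\le n\le bN$, where $X$ is Poisson with mean $a$. So $T$ stochastically dominates $X$ conditioned on $X\le bN$. By Stirling's formula,
\[
P(T\ge t_0)\ge P(X=t_0)=e^{-(1/2+o(1))k^2\log^2N}.
\]
This applies to JSQ, which lies in $\Pi'$, and completes (c).

For (a) and (b), consider the following algorithm. With probability $1/\sqrt N$ it chooses a longest queue among those that are not full. Otherwise it chooses a shortest queue. It belongs to $\Pi$ and satisfies \eqref{eq:Tcross}. Put
\[
j=\lfloor\lambda\sqrt N-N^{1/4}\rfloor,\qquad D=\sum_{i=1}^b(j-Q_i)^+ .
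\]
Thus $D$ is the free space in the $j$ longest queues, and $W\ge(b-1)j-D$. The variable $D$ increases at rate at most $j$. When $D>0$ we have $Q_b<j$, and a job sent to a longest non-full queue increases a coordinate whose value is $Q_b$. So $D$ then decreases at rate at least $\lambda\sqrt N$. By \eqref{eq:cross}, $P(D\ge n)\le(1-N^{-1/4})^n$. In particular,
\[
E[D]\le N^{1/4},\qquad P(D>\sqrt N)\le e^{-N^{1/4}} .
\]

In case (b), we obtain $E[W]\ge(1-o(1))b\sqrt N$. Also $E[Q_1]=a(1-P(T=bN))=a-o(1)$, by \eqref{eq:tail} and Markov's inequality. Now $N\cE\ge E[T]-a-\delta N$ gives the lower bound.

In case (a), put $w'=(b-1)j-\sqrt N$. On $\{D\le\sqrt N\}$ we have $Q_1\le T-w'$. So \eqref{eq:Tcross} yields
\[
P(T=n+1)\ge\frac{P(T=n)}{\max\{1,(n+1-w')/a\}}-2e^{-N^{1/4}}\qquad(n<bN).
\]
Some value of $T$ has probability at least $1/(bN+1)$. If this value is below $t_0$, we iterate from it up to $t_0$. In either case,
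\[
P(T\ge t_0)\ge\frac1{bN+1}\exp\Big\{-\frac{(t_0+1-w'-a)^2}{2a}\Big\}-2Ne^{-N^{1/4}} .
\]
Since $t_0-w'-a=\sqrt N\,(k\log N-b+o(\log N))$, this proves (a). \qed

\section{Proof of Theorem \ref{thm:wait}}

\subsection{The Class $\Pi$}

Keep $M$ as in the preceding section. Put $m=\lfloor3\delta N/4\rfloor$, $z=1+\delta/8$ and $D(i)=E[(Q_2-i)^+]$. Apply \eqref{eq:cross} to $Q_1$ with $\phi(n)=\min\{1,z^{n-M}\}$. Since $az+m\le M-\delta N/8$, we get
\begin{align}
E[\Phi_1;Q_1\ge M]&\le E[\Phi_1\phi(Q_1+1)]\le E[(az-Q_1+Q_2)\phi(Q_1)]\nonumber\\
&\le D(m)+E[(az+m-Q_1)^+\phi(Q_1)]\le D(m)+\xi,\label{eq:over}
\end{align}
where $\xi=Nz^{-\delta N/8}=e^{-\Omega(\log^2N)}$.

For an integer $i\ge1$, consider the count $\sum_{j\ge2}(Q_j-i)^+$. It increases at rate at most $\Phi_1\I\{Q_2\ge i\}$ and decreases at rate at least $(Q_2-i)^+$. So \eqref{eq:cross} with $\phi=1$, together with \eqref{eq:over}, gives
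\[
D(i)\le E[\Phi_1;Q_2\ge i]\le\sqrt N\,P(Q_2\ge i)+D(m)+\xi .
\]
Put $H(i)=D(i)-D(m)-\xi$. Since $P(Q_2\ge i)=H(i-1)-H(i)$, the last inequality says that $H(i)\le H(i-1)/(1+N^{-1/2})$. Also $H(0)\le m$. Taking $i=m-\lceil\sqrt N\rceil$, we find
\[
\sqrt N\,P(Q_2\ge m)\le D(i)-D(m)\le m(1+N^{-1/2})^{-i}+\xi\le N^{-1/4+o(1)} .
\]
Hence $D(m)\le NP(Q_2\ge m)\le N^{1/4+o(1)}$. Now \eqref{eq:over} gives $\pw\le N^{-1/2}+N^{-3/4+o(1)}$.

For the lower bound, route uniformly at random with probability $1/\sqrt N$, and use JSQ otherwise. This algorithm is in $\Pi$, and it is stable by Lemma \ref{lem:compare}. It has $\pw\ge E[S_1]/\sqrt N\ge\lambda(1-\pw)/\sqrt N$. This proves (a).

\subsection{Idle-First Algorithms}

Let $\pi_n=P(Q_1=n)$, so that $\pw=\pi_N$. Let $\nu$ be the Poisson law with mean $a$, conditioned on $\{0,\dots,N\}$. For $1\le n\le N$,
\begin{equation}\label{eq:bd}
a\pi_{n-1}=n\pi_n-E[Q_2;Q_1=n],\qquad a\nu_{n-1}=n\nu_n .
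\end{equation}
So $\rho_n=\pi_n/\nu_n$ satisfies $\rho_n-\rho_{n-1}=E[Q_2;Q_1=n]/(a\nu_{n-1})$. Substitute this into
\[
\rho_N-1=\sum_{n=1}^N(\rho_n-\rho_{n-1})\sum_{j<n}\nu_j
\]
and multiply by $\nu_N=B_N$. We obtain the identity
\begin{equation}\label{eq:erlang}
\pw=B_N+\frac1aE[Q_2\,\chi(Q_1)],\qquad\chi(n)=\frac{B_N}{B_{n-1}},\quad\chi(0)=0 .
\end{equation}
The sequence $B_n$ is decreasing, and $B_n/B_{n-1}=(a/n)(1-B_n)$. Hence $\chi$ is increasing and $\chi(N)=\lambda(1-B_N)$. Since $E[Q_2]=a(\pw-\pb)\le a\pw$, the identity gives $B_N\le\pw\le C_N$.

For the asymptotics, apply Lemma \ref{lem:drift} with $U=W$, $M=N$, $m=0$, $w_0=w=1$, and
\[
y=z=\frac{N-\sigma}{a},\qquad\sigma=3N^\alpha\log N .
\]
Since $\alpha<0.5$, we have $\log z\sim N^{-\alpha}$, so (ii) holds. When $Q_1<N$ we have $U^+=0$, so (i) holds and $\tau=0$. Thus $E[z^{W-1};W\ge1]\le1/\Gamma$, where
\[
\Gamma=\prod_{a<j<az}\frac ja=\frac{\nu_{\lfloor a\rfloor}}{\nu_{\lceil az\rceil-1}} .
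\]
Here $\nu_{\lfloor a\rfloor}\ge1/(N+1)$, because $\lfloor a\rfloor$ is a mode. Also $\nu_{\lceil az\rceil-1}\le\lambda^{-\sigma-1}B_N=N^{3+o(1)}B_N$. So $1/\Gamma\le N^{4+o(1)}B_N$. Put $q=6N^\alpha\log N$. Since $xz^{-x}$ decreases for $x\ge q$,
\begin{equation}\label{eq:Wtail}
E[W;W>q]\le qz^{1-q}/\Gamma=o(B_N).
\end{equation}

Fix $x>0$ and let $i=\lceil xN^\alpha\rceil$. Then $\chi(N-i)\le(a/(N-i))^i=e^{-x}+o(1)$. By \eqref{eq:bd} we have $\pi_{n-1}\le\pi_n/\lambda$, so $P(Q_1>N-i)\le i\lambda^{-i}\pw=O(N^\alpha)\pw$. Since $\chi\le1$ and $Q_2\le W$,
\begin{align*}
E[Q_2\chi(Q_1)]&\le\chi(N-i)E[Q_2]+qP(Q_1>N-i)+E[W;W>q]\\
&\le\big(e^{-x}+o(1)\big)a\pw ,
\end{align*}
where we used $qN^\alpha=o(N)$. As $x$ is arbitrary, \eqref{eq:erlang} gives $\pw\sim B_N$. The formula for $B_N$ follows from Stirling's formula, because a Poisson variable with mean $a$ is at most $N$ with probability tending to one.

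Finally, JSQ, I1F and JIQ satisfy $A_j\le s_j\I\{s_1=1\}$. So \eqref{eq:Wtail} gives
\[
\sum_{j\ge2}E[A_j(S)]\le\frac{E[W;Q_1=N]}N\le\frac{q\pw+o(B_N)}N=o(\pw).
\]
In particular $\pb=o(\pw)$. Since $E[Q_{j+1}]=a(E[A_j(S)]-\pb)$ for $1\le j<b$, we get $E[W]\sim a\pw$. By Little's law, the mean waiting time is $E[W]/(a(1-\pb))\sim B_N$. \qed

\section{Proof of Theorem \ref{thm:pod}}\label{sec:pod}

\subsection{Comparison and Positive Correlations}

\begin{lemma}\label{lem:compare}
Let $0<\lambda<1$, $d'\ge1$ and $b\le\infty$. Suppose that $A_i(s)\le s_i^{d'}$ for all $i$ and $s$. Then the system is stable and $T$ has finite moments of all orders. Each $T_j$ is stochastically at most its value $T_j'$ under Po$d'$ with infinite buffers.
\end{lemma}

\begin{proof}
Start both systems empty. Drive them by a common arrival clock of rate $a$ and a common service clock of rate $N$, with independent marks $\omega$ uniform on $(0,1)$. An arrival is sent to a queue of length $\max\{i:\omega\le A_i\}$. A service occurs at a queue of length $\max\{i:\omega\le S_i\}$, and has no effect if this length is zero. So $T_j$ increases only if $\omega\le A_{j-1}$, and $T_j'$ increases exactly when $\omega\le(S'_{j-1})^{d'}$. At a service, $T_j$ decreases exactly when $\omega\le S_j$, and likewise for $T_j'$.

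If $T_i\le T_i'$ for all $i$ and $T_j=T_j'$, then $Q_{j-1}\le Q'_{j-1}$ and $Q_j\ge Q_j'$. Hence the next transition preserves $T_j\le T_j'$. The hypothesis also holds with $d'=1$, which gives $N$ independent stable $M/M/1$ queues. This proves stability and the moment bounds. Letting time tend to infinity gives the stationary comparison.
\end{proof}

Call a function of the state \emph{increasing} if it is nondecreasing in each coordinate.

\begin{lemma}\label{lem:harris}
Under JSQ, I1F, JIQ or Po$d$, the stationary state is stochastically increasing in $b$. Moreover, $\Cov(f(S),g(S))\ge0$ for all increasing square-integrable $f$ and $g$.
\end{lemma}

\begin{proof}
Fix the value of $s_j$. For each of the four algorithms, the rate $a(A_{j-1}-A_j)\I\{j\le b\}$ at which $Q_j$ increases is nondecreasing in the other coordinates and in $b$. The rate $Q_j-Q_{j+1}$ at which it decreases is nonincreasing in the other coordinates. Couple two copies so that they make each move together at the smaller of their two rates. This coupling preserves the coordinatewise order. It proves the first claim, and shows that the semigroup $P_t$ preserves increasing functions.

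The second claim is Harris's inequality \cite{Har77}, and we recall the argument. Let $f$ and $g$ be bounded and increasing, and write $f_t=P_tf$ and $g_t=P_tg$. Let $q(s,s')$ be the transition rates. Since $E[G(f_tg_t)(S)]=0$,
\[
\frac d{dt}E[f_t(S)g_t(S)]=-E\Big[\sum_{s'}q(S,s')\big(f_t(s')-f_t(S)\big)\big(g_t(s')-g_t(S)\big)\Big].
\]
Every transition joins comparable states, so the right side is nonpositive. Letting $t\to\infty$ gives $E[fg]\ge E[f]E[g]$. Truncation extends this to square-integrable functions.
\end{proof}

\subsection{Covariance Bounds}

Let $b=\infty$, and put
\[
\bar s_j=E[S_j],\qquad V_j=\Var(Q_j),\qquad K_j=\Cov(Q_j,\Phi_j),\qquad c_j=\Cov(T_j,Q_j).
\]
Taking $\phi(n)=1$ and $\phi(n)=n$ in \eqref{eq:cross} gives $E[u]=E[v]$ and $\Cov(X,v-u)=E[v]$. Apply this to $X=T_j$ and to $X=Q_j$. We obtain $N\bar s_j=E[\Phi_{j-1}]$, so that $\bar s_1=\lambda$, and
\begin{align}
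c_j&=\Cov(T_j,\Phi_{j-1})+N\bar s_j,\label{eq:cov1}\\
K_j+V_j&=\Cov(Q_j,Q_{j+1})+\Cov(Q_j,\Phi_{j-1})+N(\bar s_j-\bar s_{j+1}).\label{eq:cov2}
\end{align}

\begin{lemma}\label{lem:cov}
Under Po$d$ with $d\ge2$ and $b=\infty$,
\[
c_j\le2Nd^{j-1},\qquad\sum_{j\ge1}\frac{V_j}{d^{j-1}}\le2N,\qquad\sum_{j\ge1}\frac{K_j}{d^{j-1}}\le6N .
\]
\end{lemma}

\begin{proof}
The function $R_j=Q_j-\Phi_j/d=N(S_j-\lambda S_j^d/d)$ is increasing. So $r_j=\Cov(T_{j+1},R_j)\ge0$ by Lemma \ref{lem:harris}. Substituting $\Phi_j=d(Q_j-R_j)$ and $T_{j+1}=T_j-Q_j$ into \eqref{eq:cov1} gives
\[
c_{j+1}=d(c_j-V_j-r_j)+N\bar s_{j+1},\qquad c_1=N\bar s_1 .
\]
Dividing by $d^j$ and summing, we find for every $n\ge0$ that
\begin{equation}\label{eq:tele}
\frac{c_{n+1}}{d^n}+\sum_{j=1}^n\frac{V_j+r_j}{d^{j-1}}=N\sum_{j=1}^{n+1}\frac{\bar s_j}{d^{j-1}}\le2N .
\end{equation}
All terms on the left are nonnegative, so the first two bounds follow.

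Put $\theta_j=\Cov(\Phi_j,Q_{j+1})$, with $\theta_0=0$. Since $\Cov(R_j,T_{j+2})\ge0$, we have $\Cov(Q_j,Q_{j+1})\le\theta_j/d+r_j$. Insert this into \eqref{eq:cov2}, divide by $d^{j-1}$, and sum over $j\ge1$:
\[
\sum_j\frac{K_j+V_j}{d^{j-1}}\le\sum_j\frac{2\theta_j}{d^j}+\sum_j\frac{r_j}{d^{j-1}}+N .
\]
All the series converge, by \eqref{eq:tele} and because $Q_j,\Phi_j\le N$. Since $\Cov(\Phi_j,R_j)\ge0$, we have $\Var(\Phi_j)\le dK_j$. The Cauchy--Schwarz inequality then gives $2\theta_j\le dK_j/2+2V_{j+1}$. Hence
\[
\frac12\sum_j\frac{K_j}{d^{j-1}}\le\sum_j\frac{V_j+r_j}{d^{j-1}}+N\le3N .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $X$ take values in $[0,1]$ and have mean $m$. For $d\ge2$,
\[
0\le E[X^d]-m^d\le4d\Cov(X,X^d)+16\Var(X).
\]
\end{lemma}

\begin{proof}
Put $R(x)=x^d-m^d-dm^{d-1}(x-m)\ge0$, so that $E[X^d]-m^d=E[R(X)]$.

Suppose that $m<1/4$. For $x\le1/2$, Taylor's theorem and $d(d-1)2^{2-d}\le5$ give $R(x)\le16(x-m)^2$. For $x>1/2$, we have $R(x)\le1\le16(x-m)^2$.

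Suppose that $m\ge1/4$. It suffices to show that $R(x)\le(d/m)(x-m)(x^d-m^d)$. For $x\ge m$, write
\[
R(x)=\int_m^x d\,t^{d-1}\big(1-(m/t)^{d-1}\big)\,\mathrm{d}t,
\]
and note that $1-(m/t)^{d-1}\le(d-1)(1-m/t)\le d(x-m)/m$. For $x=m(1-v)$ with $0<v\le1$, the inequality is equivalent to $(1-v)^d\le1/(1+dv)$. This holds because $(1-v)^d\le e^{-dv}$.
\end{proof}

\subsection{The Mean-Field Error}

\emph{Part (a).} We have $\bar s_{j+1}=\lambda E[S_j^d]$. Put $\Delta_j=\bar s_{j+1}-\lambda\bar s_j^{\,d}$. Lemma \ref{lem:jensen} gives $0\le\Delta_j\le(4dK_j+16V_j)/N^2$. So Lemma \ref{lem:cov} gives
\[
\sum_{j\ge1}\frac{\Delta_j}{d^j}\le\frac{24N+16N}{N^2}=\frac{40}N .
\]
Let $e_j=\bar s_j-s_j^*$. Since $e_1=0$ and $s^*_{j+1}=\lambda(s_j^*)^d$, induction gives $0\le e_{j+1}\le de_j+\Delta_j$. Hence $e_j\le d^{j-1}\sum_{i<j}\Delta_i/d^i\le40d^{j-1}/N$.

\emph{Part (b).} Put $L=\log\mu$, and let $J\ge1$ be the integer with
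\[
d^{J-1}(1-\lambda)<L\le d^J(1-\lambda).
\]
By part (a), Lemma \ref{lem:cov} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:head}
\sum_{j\le J}e_j\le\frac{80d^{J-1}}N\le\frac{80L}\mu,\qquad
\sum_{j\le J}\frac{\sqrt{V_j}}N\le\frac{\sqrt{2N\cdot2d^{J-1}}}N\le2\sqrt{\frac L\mu}.
\end{equation}
We claim that
\begin{equation}\label{eq:tailsum}
\sum_{j>J}\bar s_j\le\frac{194L}\mu .
\end{equation}
Put $d'=\max\{2,(L/(1-\lambda))^{1/J}\}$. Then $2\le d'\le d$ and $L\le(d')^J(1-\lambda)\le2L$. By Lemma \ref{lem:compare}, replacing $d$ by $d'$ can only increase the left side of \eqref{eq:tailsum}. So in proving the claim we may assume that $L\le d^J(1-\lambda)\le2L$. Part (a) and Lemma \ref{lem:cov} then give
\[
\bar s_{J+1}\le\lambda^{d^J}+\frac{40d^J}N\le\frac{81L}\mu\le\frac14,\qquad c_{J+1}\le\frac{4N^2L}\mu ,
\]
where we used $\mu\ge3000$.

Let $Z=\sum_{j>J}(Q_j-N/2)^+$. The function $T_{J+1}-Z$ is increasing, so $\Cov(Z,Q_{J+1})\le c_{J+1}$. On $\{Z>0\}$ we have $Q_{J+1}>N/2$. Therefore
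\[
\Cov(Z,Q_{J+1})=E\big[Z(Q_{J+1}-N\bar s_{J+1})\big]\ge\frac N4E[Z],
\]
and $E[Z]/N\le16L/\mu$. For $x\in[0,1]$ we have $x^d\le x^2\le x/2+(x-1/2)^+$. Hence
\[
\bar s_{j+1}\le\tfrac12\bar s_j+E[(S_j-1/2)^+].
\]
Sum this over $j>J$; the sums are finite by Lemma \ref{lem:compare}. We get $\sum_{j>J}\bar s_j\le2\bar s_{J+1}+2E[Z]/N\le194L/\mu$, which is \eqref{eq:tailsum}.

Return to the original $d$. The first bound in (b) follows from \eqref{eq:head} and \eqref{eq:tailsum}. For the second, use $E|S_j-s_j^*|\le\sqrt{V_j}/N+e_j$ when $j\le J$, and $E|S_j-s_j^*|\le2\bar s_j$ when $j>J$. The total is at most $2\sqrt{L/\mu}+468L/\mu$, and this is at most $27\sqrt{L/\mu}$ for $\mu\ge3000$.

\emph{Part (c).} By \eqref{eq:Tcross} and $Q_1\le N$, we have $P(T=n+N)\ge\lambda^NP(T=n)$ for all $n$. Put $t^*=N\sum_is_i^*$. The interval $(t^*-N/2,\,t^*+N/2)$ is disjoint from its translate by $N$. So $T$ lies outside it with probability at least $\lambda^N/(1+\lambda^N)\ge\lambda^N/2$. Hence
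\[
E\Big[\sum_i|S_i-s_i^*|\Big]\ge\frac{E|T-t^*|}N\ge\frac{\lambda^N}4 .
\]
If $\mu$ stays bounded along a subsequence, then $\lambda^N$ stays bounded away from zero along it. Together with (b), this proves the last assertion. \qed

\section{Proof of the Corollary}

Let $b=\infty$, and consider any of the four algorithms. Equation \eqref{eq:cov1} with $j=1$ gives $\Cov(T,Q_1)=a$. Hence $\Cov(Q_1,Q_2)\le a$ by Lemma \ref{lem:harris}. Since $N\bar s_2=a\pw$, equation \eqref{eq:cov2} with $j=1$ gives
\begin{equation}\label{eq:two}
\Cov(Q_1,A_1(S))\le2-\pw .
\end{equation}
Under JSQ, I1F and JIQ, the left side equals $\mu\pw$. So $\pw\le2/(\mu+1)$.

Under Po$d$, the left side of \eqref{eq:two} is the expectation of the nonnegative variable $(Q_1-a)(S_1^d-\lambda^d)$. On $\{S_1>(1+\lambda)/2\}$ we have $Q_1-a>\mu/2$. So $E[S_1^d-\lambda^d;\,S_1>(1+\lambda)/2]\le4/\mu$, and
\[
\pw\le\Big(\frac{1+\lambda}2\Big)^d+\frac4\mu\le e^{-d(1-\lambda)/2}+\frac4\mu .
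\]
Both upper bounds extend to finite $b$ by Lemma \ref{lem:harris}, because $A_1$ is increasing.

For the lower bounds, Jensen's inequality gives $\pw\ge\lambda^d\ge e^{-2d(1-\lambda)}$. Next, put $\pi_n=P(Q_1=n)$ and $\pi_{-1}=0$. Applying \eqref{eq:cross} to $Q_1$ gives $N\pi_{n-1}\ge E[Q_1-Q_2;Q_1=n]$, that is,
\[
\pi_n-\pi_{n-1}\le\frac1NE[N-Q_1+Q_2;Q_1=n].
\]
Summing these inequalities shows that every $\pi_n$ is at most $\kappa=1-\lambda+\pw$. Therefore
\[
\mu=E[N-Q_1]\ge\sum_{i\ge1}(1-i\kappa)^+\ge\frac1{2\kappa}-\frac12 ,
\]
so $\kappa\ge1/(2\mu+1)$. If $d(1-\lambda)$ or $\mu$ is bounded along a subsequence, one of the two lower bounds keeps $\pw$ away from zero. This proves the equivalence. \qed

\section{Conclusion}

For the class of Liu and Ying, we found the worst-case excess queue length on both sides of the critical buffer size $\log N$, and we showed that zero waiting needs no buffer assumption. For JSQ, I1F and JIQ we obtained exact waiting asymptotics. For Po$d$ we found the exact ranges of $d$ and $\lambda$ in which the mean-field approximation and zero waiting hold. Two finer questions remain open here: the behavior of $\sup_\Pi\cE$ in the window $b\sim\log N$, and whether the factor $\log\mu$ in Theorem \ref{thm:pod} can be removed when $d$ is fixed.

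\begin{thebibliography}{99}
\bibitem{Bra20} A. Braverman. Steady-state analysis of the join-the-shortest-queue model in the Halfin-Whitt regime. \emph{Math. Oper. Res.}, 45, 2020.
\bibitem{BFL18} G. Brightwell, M. Fairthorne, and M. J. Luczak. The supermarket model with bounded queue lengths in equilibrium. \emph{J. Stat. Phys.}, 173, 2018.
\bibitem{BL12} G. Brightwell and M. J. Luczak. The supermarket model with arrival rate tending to one. arXiv preprint, 2012.
\bibitem{Gast17} N. Gast. Expected values estimated via mean-field approximation are $1/N$-accurate. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 1, 2017.
\bibitem{GZ08} P. W. Glynn and A. Zeevi. Bounding stationary expectations of Markov processes. In \emph{Markov Processes and Related Topics}, IMS Collections 4, 2008.
\bibitem{GW19} V. Gupta and N. Walton. Load balancing in the nondegenerate slowdown regime. \emph{Oper. Res.}, 67(1):281--294, 2019.
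\bibitem{Har77} T. E. Harris. A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.}, 5:451--454, 1977.
\bibitem{JHM} P. R. Jhunjhunwala, D. Hurtado-Lange, and S. T. Maguluri. Exponential tail bounds on queues: a confluence of non-asymptotic heavy traffic and large deviations. arXiv:2306.10187.
\bibitem{Kal26} E. Yu. Kalimulina. Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing. arXiv:2611.22569, 2026.
\bibitem{LGY22} X. Liu, K. Gong, and L. Ying. Steady-state analysis of load balancing with Coxian-2 distributed service times. arXiv:2005.09815.
\bibitem{LY18} X. Liu and L. Ying. On achieving zero delay with power-of-$d$-choices load balancing. In \emph{Proc. IEEE INFOCOM}, 2018.
\bibitem{LY20} X. Liu and L. Ying. A simple steady-state analysis of load balancing algorithms in the sub-Halfin-Whitt regime. arXiv:1804.02622, 2018. Journal version: \emph{J. Appl. Probab.}, 57(2):578--596, 2020.
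\bibitem{LY22} X. Liu and L. Ying. Universal scaling of distributed queues under load balancing in the super-Halfin-Whitt regime. \emph{IEEE/ACM Trans. Netw.}, 30(1):190--201, 2022.
\bibitem{LY25} X. Liu and L. Ying. Zero-waiting load balancing with heterogeneous servers in heavy traffic. arXiv:2509.23918, 2025.
\bibitem{Lu11} Y. Lu, Q. Xie, G. Kliot, A. Geller, J. R. Larus, and A. Greenberg. Join-Idle-Queue: a novel load balancing algorithm for dynamically scalable web services. \emph{Perform. Eval.}, 68, 2011.
\bibitem{Mit01} M. Mitzenmacher. The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.}, 12, 2001.
\bibitem{Tur98} S. R. E. Turner. The effect of increasing routing choice on resource pooling. \emph{Probab. Engrg. Inform. Sci.}, 12, 1998.
\bibitem{VCM} S. M. Varma, F. Castro, and S. T. Maguluri. Power-of-$d$ choices load balancing in the sub-Halfin-Whitt regime. arXiv:2208.07539.
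\bibitem{VDK96} N. D. Vvedenskaya, R. L. Dobrushin, and F. I. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. \emph{Probl. Inf. Transm.}, 32, 1996.
\bibitem{Ying17} L. Ying. Stein's method for mean field approximations in light and heavy traffic regimes. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 1, 2017.
\bibitem{You26} W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766, 2026.
\bibitem{ZBM} Z. Zhao, S. Banerjee, and D. Mukherjee. Many-server asymptotics for join-the-shortest queue in the super-Halfin-Whitt scaling window. arXiv preprint, 2021.
\end{thebibliography}

\end{document}
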